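\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\floatname{algorithm}{Description}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DA}{\mathrm{DA}}
\newcommand{\Mem}{\mathrm{Mem}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Prof}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Memory Bounds for Strategyproofness-Exposing Descriptions of Deferred Acceptance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{menu-in-outcome description} of a matching mechanism computes one applicant's menu, lets her choose from it, and then computes everyone's match. Gonczarowski, Heffetz, and Thomas proved that for Deferred Acceptance (DA) with $n$ agents on each side, such a description needs $\Omega(n^2)$ bits of memory if it reads each preference list once, from the top. We show that the optimal memory is $n^2\log_2 n-\Theta(n^2\log\log n)$ bits, a $1-o(1)$ fraction of the cost of memorizing every list. In contrast, we show that the entire effect of one applicant's report on the DA outcome can be written down in $O(n^2)$ bits, which is also optimal.
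\end{abstract}

\section{Introduction}\label{sec:intro}

A mechanism can be strategyproof without looking so to its participants. \citet{GHT} (henceforth GHT) propose to address this by describing the mechanism to applicant $i$ through her \emph{menu}, the set of institutions that she can obtain given the other reports. A \emph{menu-in-outcome description} has three steps:
\begin{itemize}\itemsep0em
\item[] \textbf{Step (1)} finds $i$'s menu without looking at her report.
\item[] \textbf{Step (2)} gives $i$ her favorite institution on the menu.
\item[] \textbf{Step (3)} completes the matching.
\end{itemize}
The first two steps make it evident that $i$ has nothing to gain from misreporting.

The traditional algorithms for Serial Dictatorship, Top Trading Cycles, and Deferred Acceptance (DA) are all \emph{applicant-proposing}: they read each list once, from the top. The first two can be put in the three-step form while remaining applicant-proposing and using $O(n\log n)$ bits of memory. The main theorem of GHT (their Theorem~5.3) is that DA cannot: every applicant-proposing menu-in-outcome description of DA needs $\Omega(n^2)$ bits. Their construction gives about $n^2/16$ bits, while memorizing all the lists takes about $n^2\log n$. (All logarithms are in base~$2$.) To our knowledge, neither bound has been improved since.

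We present three results, which close this gap. The first is a description that saves $n^2\log\log n$ bits over memorization. The second shows that the proof method of GHT cannot go beyond $n^2$. The third, our main theorem, shows that memorization is nonetheless asymptotically optimal, including the leading constant.

In Section~\ref{sec:upper}, we give an applicant-proposing menu-in-outcome description of DA that uses $n^2\log n-n^2\log\log n+O(n^2)$ bits. It walks through the stable matchings of the market without $i$. It never stores the order in which an applicant ranks the partners that she meets along the way, since this order can be recovered from the institutions' priorities.

In Section~\ref{sec:effect}, we consider the function that maps $i$'s report to the whole DA matching. GHT obtain their bound by showing that there are $2^{\Omega(n^2)}$ such functions and that a description must know which one it faces when Step~(1) ends. \citet{GT} call the logarithm of the number of these functions the \emph{outcome-effect complexity} of DA, and they place it at $n^2$ up to logarithmic factors. We prove that it is $\Theta(n^2)$. As a result, $O(n^2)$ bits suffice from the end of Step~(1) onward.

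In Section~\ref{sec:lower}, we show that every applicant-proposing menu-in-outcome description of DA needs
\[
n^2\log n-6\,n^2\log\log n-O(n^2)
\]
bits. By the second result, the bottleneck has to lie in the \emph{middle} of Step~(1), where the description is free to choose whose list to read next. We build a market in which every reading order fails. Once most lists have been read, the last entries of the remaining lists can still test almost every bit seen so far, whichever lists those are. Table~\ref{tab:results} summarizes the results.

\begin{table}[ht]
\caption{Summary of results for DA, with $n$ applicants and $n$ institutions}\label{tab:results}
\centering\small
\begin{tabular}{lll}
\toprule
Quantity (in bits) & Previously known & This paper\\
\midrule
Memory, upper bound & $n^2\log n-O(n^2)$ & $n^2\log n-n^2\log\log n+O(n^2)$\\
Outcome-effect complexity & $\Omega(n^2)$ and $O(n^2\log n)$ & $\Theta(n^2)$\\
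Memory, lower bound & $\Omega(n^2)$ & $n^2\log n-6n^2\log\log n-O(n^2)$\\
\bottomrule
\end{tabular}

\smallskip
{\footnotesize\textbf{Note:} The three rows are Theorems~\ref{thm:upper}, \ref{thm:effect}, and~\ref{thm:main}.}
\end{table}

Section~\ref{sec:related} reviews related work, and Section~\ref{sec:discussion} discusses what remains open. The main theorem is proved in Appendix~\ref{app:proof}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Mechanisms}

There are $n$ applicants, including a distinguished applicant $i$, and $n$ institutions. Each institution $h$ has a fixed strict priority order $\succ_h$ over the applicants, and it prefers any applicant to being unmatched. Each applicant $d$ reports a strictly ordered, possibly partial, list $\succ_d$ of institutions. We write $\emptyset$ for being unmatched, which she ranks directly below her last entry. The list containing only $h$ is denoted by $\{h\}$, and $P$ denotes a profile of lists of the applicants other than $i$.

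A one-to-one matching $\mu$ is \emph{stable} if it matches applicants only to institutions that they list, and no pair $(d,h)$ \emph{blocks} it, meaning that $h\succ_d\mu(d)$ and $d\succ_h\mu(h)$. In DA, an unmatched applicant proposes to the next institution on her list, which keeps the best applicant to have proposed to it so far; this repeats as long as possible \citep{GS}. We denote the result by $\DA(\succ_i,P)$. We use three classical facts, all of which can be found in \citet[Chapter~2]{RS}.
\begin{itemize}\itemsep0em
\item[(F1)] The DA outcome is stable. Among stable matchings, it is the best for every applicant and the worst for every institution.
\item[(F2)] All stable matchings leave the same agents unmatched.
\item[(F3)] Given two stable matchings, assigning each institution the better of its two partners yields a stable matching, in which each applicant has the worse of her two partners.
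\end{itemize}

\subsection{Menus and Descriptions}

The \emph{menu} of $i$ at $P$ is the set of institutions to which $\DA(\succ_i,P)$ matches her for some $\succ_i$ \citep{Hammond}. Because DA is strategyproof \citep{DF,Roth}, $h$ is on the menu if and only if the report $\{h\}$ gets her $h$. We work in the model of GHT (their Definitions~2.7 and~5.1 and Supplement~S).

\begin{definition}[Descriptions]
An \emph{applicant-proposing description} is a deterministic finite automaton, which may depend arbitrarily on $n$ and on the priorities. Each non-terminal state names an applicant to query. The $j$th query to an applicant returns the $j$th entry of her list, or $\emptyset$ if there is none, and the current state and this answer determine the next state. The \emph{memory} of the description is the logarithm of its number of states.

It is a \emph{menu-in-outcome description} of DA for $i$ if every run passes through three steps. Step~(1) does not query $i$, and ends in a state labeled with her menu. Step~(2) queries $i$ and finds her favorite institution on the menu. Step~(3) may query anyone, and ends in a terminal state labeled with $\DA(\succ_i,P)$.
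\end{definition}

Let $\Mem(n)$ be the least memory of such a description, maximized over the priorities. Thus GHT prove that $\Mem(n)=\Omega(n^2)$.

\section{A Description of DA that Stores Less than the Profile}\label{sec:upper}

Our first result is the following upper bound.

\begin{theorem}\label{thm:upper}
For all priorities, DA has an applicant-proposing menu-in-outcome description with memory at most $n^2\log n-n^2\log\log n+O(n^2)$.
\end{theorem}

The description is built on the classical procedure of eliminating rotations \citep{IL,Gusfield}. Call the market without $i$ the \emph{reduced market}. Let $\mu_0$ be its DA outcome, and call an applicant \emph{active} if $\mu_0$ matches her. Given a current matching $\mu$ and an active applicant $d$, let $\nxt(d)$ be the first institution $h$ below $\mu(d)$ on her list with $d\succ_h\mu(h)$, or $\emptyset$ if there is none. If $\nxt(d)$ is an institution matched in $\mu$, we say that $d$ \emph{points to} its partner.

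\begin{algorithm}[ht]
\caption{A menu-in-outcome description of DA for applicant $i$}\label{desc:main}
\begin{enumerate}\itemsep0em
\item[(1)]
\begin{enumerate}\itemsep0em
\item[(a)] Run DA in the reduced market, and set $\mu=\mu_0$.
\item[(b)] Read the list of each active applicant $d$ down to $\nxt(d)$.
\item[(c)] If some applicants point to one another in a cycle, choose one such cycle by a fixed rule, move each $d$ on it to $\nxt(d)$, and return to~(b). Otherwise, set $\nu=\mu$ and announce the menu $\M=\{h: i\succ_h\nu(h)\}$.
\end{enumerate}
\item[(2)] Read $i$'s list, and match her to her favorite institution in $\M$, if she lists any.
\item[(3)] Output the matching determined by $i$'s list and the record of Step~(1) (see Lemma~\ref{lem:record}).
\end{enumerate}
\end{algorithm}

Each move in (c) improves the institutions involved. Hence the procedure terminates, and it never needs to go back up a list. The matching $\mu$ remains stable in the reduced market: when $d$ moves, the institution that she leaves and those that she passes over all hold applicants whom they prefer to her.

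When $d$ is queried in (b), the answer becomes her \emph{candidate}. If her candidate is an institution $h$, and $\mu(h)\succ_h d$ holds then or at a later moment, she \emph{skips} it and is queried again. She \emph{visits} $\mu_0(d)$ and every candidate to which she moves. The \emph{record} consists of the following data for each active applicant: the sequence of institutions that she has visited, the \emph{unordered} set that she skipped during each visit, and her current candidate, if she has one. The record determines the next action throughout (b) and (c), so it can serve as the state.

\subsection{Correctness}

In this subsection, $\nxt$ refers to the final matching $\nu$. The \emph{path} from an institution $h_0\in\M$ is the sequence
\[
h_0,\quad d_1=\nu(h_0),\quad h_1=\nxt(d_1),\quad d_2=\nu(h_1),\quad\ldots,
\]
stopped at an institution unmatched in $\nu$ or at an applicant whose $\nxt$ is $\emptyset$. No agent repeats, because no cycle remains. The path from $h_0=\emptyset$ is empty. If a matching $\sigma$ of the reduced market agrees with $\nu$ on all agents of the path, let $\sigma[h_0]$ be the result of assigning $i$ to $h_0$ and each $d_j$ to $\nxt(d_j)$.

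Given a report $\succ_i$, let $h_0$ be $i$'s favorite option in $\M\cup\{\emptyset\}$, and let $S$ be the set of institutions that she ranks above $h_0$. A stable matching $\sigma$ of the reduced market is \emph{admissible} for $\succ_i$ if:
\begin{itemize}\itemsep0em
\item[(A1)] $\sigma(h)\succ_h i$ for all $h\in S$; and
\item[(A2)] $\sigma$ agrees with $\nu$ on the path from $h_0$, and $\sigma(h)\succ_h d$ whenever $d$ is on this path and $\nu(d)\succ_d h\succ_d\nxt(d)$.
\end{itemize}
By the definitions of $\M$ and $\nxt$, the matching $\nu$ is admissible for every report.

\begin{lemma}\label{lem:structure}
We have $\DA(\succ_i,P)=\sigma[h_0]$, where $\sigma$ is admissible and is worst for every institution among the admissible matchings. In particular, $\M$ is $i$'s menu. Moreover, $\sigma$ matches applicants only to institutions that they visited.
\end{lemma}

\begin{proof}
First, $\sigma[h_0]$ is stable in the full market for every admissible $\sigma$. Indeed, relative to $\sigma$, the institutions on the path gain and the others are unaffected. Applicant $i$ is in no blocking pair by (A1). An applicant $d$ on the path is in none, by the stability of $\sigma$, the gain of $\nu(d)$, and (A2). The remaining applicants are in none by the stability of $\sigma$.

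Let $\mu^*=\DA(\succ_i,P)$ and $\nu^*=\nu[h_0]$; both are stable. We claim that
\begin{equation}\label{eq:claim}
\mu^*(h)\succ_h\nu(h)\quad\Longrightarrow\quad\mu^*(h)=\nu^*(h).
\end{equation}
Let $d=\mu^*(h)$, so that $h\succeq_d\nu^*(d)$ by (F1). If $d=i$, then $h\in\M$, and so $h=h_0$. Otherwise, the stability of $\nu$ gives $\nu(d)\succ_d h$, and therefore $\nu(d)\succ_d\nxt(d)\succeq_d h\succeq_d\nu^*(d)$. Since $\nu^*(d)\in\{\nu(d),\nxt(d)\}$, this forces $h=\nu^*(d)$, proving~\eqref{eq:claim}.

Next, $\mu^*$ agrees with $\nu^*$ on $i$ and on the path. If $h_0=\emptyset$, this follows from (F2). Otherwise, consider the last institution on the path. By (F2), either it is unmatched in $\nu$ and matched in $\mu^*$, or its partner in $\nu$ is unmatched in $\mu^*$. In both cases it satisfies the hypothesis of~\eqref{eq:claim}. If $h_j$ satisfies this hypothesis and $j\ge1$, then $\mu^*(d_j)=h_j$. As $d_j$ prefers $h_{j-1}$ to $h_j$, the stability of $\mu^*$ shows that $h_{j-1}$ satisfies the hypothesis too. Backward induction gives the agreement.

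Now let $\sigma$ equal $\nu$ on the path and $\mu^*$ on all other agents of the reduced market, so that $\mu^*=\sigma[h_0]$. Under $\sigma$, each applicant has the better of her partners in $\mu^*$ and $\nu$ (off the path, use (F1)), and each institution has one of its two partners. A pair blocking $\sigma$ would thus block $\mu^*$ or $\nu$, so $\sigma$ is stable. Each priority comparison in (A1) and (A2) holds for both $\mu^*$ and $\nu$, and hence for $\sigma$. So $\sigma$ is admissible. For any admissible $\sigma'$, applying (F1) to $\sigma'[h_0]$ shows that every institution weakly prefers $\sigma'$ to $\sigma$.

Finally, let $\sigma(d)=h$. Then $d$ is active and $\mu_0(d)\succeq_d h\succeq_d\nu(d)$, so $d$ either visited or skipped $h$. If she skipped it, then at that moment the stable matching $\mu$ had $\mu(d)\succ_d h$ and $\mu(h)\succ_h d$. Applying (F3) to $\sigma$ and $\mu$ would assign $d$ to $h$ but $h$ to $\mu(h)\ne d$, which is impossible.
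\end{proof}

\begin{lemma}\label{lem:record}
If $P$ and $P'$ produce the same final record, then $\DA(\succ_i,P)=\DA(\succ_i,P')$ for every $\succ_i$.
\end{lemma}

\begin{proof}
We show that $\mu^*=\DA(\succ_i,P)$ is stable under $(\succ_i,P')$. By Lemma~\ref{lem:structure}, $\mu^*$ assigns each active applicant to an institution that she visited or to her final candidate, and it leaves the inactive applicants unmatched. Also, every institution weakly prefers $\mu^*$ to $\mu_0$, which is the same matching for both profiles.

Suppose that $d\ne i$ ranks $h$ above $\mu^*(d)$ under $P'$. If she ranks $h$ above $\mu_0(d)$ under $P'$, then $\mu^*(h)\succeq_h\mu_0(h)\succ_h d$. Otherwise, the common record shows that she ranks $h$ above $\mu^*(d)$ under $P$ as well, so again $\mu^*(h)\succ_h d$. This proves stability. By (F1), every institution weakly prefers $\DA(\succ_i,P)$ to $\DA(\succ_i,P')$. The reverse holds by symmetry.
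\end{proof}

\subsection{Memory}

\begin{lemma}\label{lem:order}
At any moment of Step~(1), the priorities and the set $\Sigma$ of pairs $(d,h)$ such that $d$ has visited $h$ determine the order of each applicant's visits.
\end{lemma}

\begin{proof}
An institution meets its visitors in increasing order of priority. So $\Sigma$ determines each institution's sequence of partners, and in particular $\mu_0$. We grow a set $X\subseteq\Sigma$ and a matching $\lambda\subseteq X$, starting from $X=\lambda=\mu_0$. The invariant is that each agent's sequence of partners begins with its pairs in $X$, in a known order that ends with its pair in $\lambda$.

If $X\neq\Sigma$, let $R$ be the set of institutions with a pair outside $X$. For $h\in R$, let $d_h$ be the visitor of $h$ who follows $\lambda(h)$, and let $f(h)=\lambda(d_h)$. Since $d_h$ eventually leaves $f(h)$, and someone replaces her there, $f(h)\in R$. Let $e(h)$ be the (unknown) time at which $\lambda(h)$ leaves $h$. Applicant $d_h$ arrives at $h$ at time $e(h)$, so $e(f(h))\le e(h)$.

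The known map $f\colon R\to R$ has a cycle, and along it these inequalities must be equalities. So for each $h$ on the cycle, $d_h$ moves \emph{directly} from $f(h)$ to $h$. Adding these pairs $(d_h,h)$ to $X$, and rematching them in $\lambda$, preserves the invariant. We repeat until $X=\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Description~\ref{desc:main} is correct by Lemmas~\ref{lem:structure} and~\ref{lem:record}. Step~(1a) and the storage of $i$'s list take $O(n\log n)$ bits, so it remains to count the records. There are $2^{O(n^2)}$ choices for the visited pairs, the skipped pairs, and the candidates. By Lemma~\ref{lem:order}, all that is left to specify is the visit during which each skip occurred. For an applicant with $v$ visits, there are at most $v^{n-v}$ possibilities. Put $y=2n/\ln n$. Since $\ln v\le\ln y+v/y$ and $\ln y\ge\frac12\ln n$,
\[
(n-v)\ln v\le(n-v)\ln y+\tfrac{v}{2}\ln n\le n\ln y .
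\]
There are therefore at most $2^{O(n^2)}(2n/\ln n)^{n^2}$ records.
\end{proof}

\section{The Effect of One Report Fits in Quadratic Memory}\label{sec:effect}

Our second result shows that most of the record becomes useless when Step~(1) ends. We use the theorem of \citet{KOW}: there is an absolute constant $c$ such that every market with $n$ agents on each side and complete lists has at most $c^n$ stable matchings.

\begin{theorem}\label{thm:effect}
For all priorities, there are $2^{O(n^2)}$ distinct functions $\DA(\cdot,P)$ as $P$ varies. Hence the outcome-effect complexity of DA is $\Theta(n^2)$.
\end{theorem}

\begin{proof}
The lower bound, for suitable priorities, is Lemma~A.2 of GHT. For the upper bound, let $\sigma_h$ be the matching that Lemma~\ref{lem:structure} assigns to the report $\{h\}$.

Consider any report, with $S$ and $h_0$ as in Section~\ref{sec:upper}. A stable matching of the reduced market is admissible for this report if and only if it is admissible for $\{h\}$ for every institution $h\in S\cup\{h_0\}$. Let $\sigma$ give each institution the best of its partners in $\mu_0$ and in these matchings $\sigma_h$. It is stable by (F3), and every institution weakly prefers every admissible matching, including $\nu$, to $\sigma$. If $h_0\ne\emptyset$, then $\sigma_{h_0}$ agrees with $\nu$ on the path from $h_0$, and so $\sigma$ does too. The priority comparisons in (A1) and (A2) pass from the $\sigma_h$ to $\sigma$. Thus $\sigma$ is the worst admissible matching, and the outcome is $\sigma[h_0]$.

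It follows that $\DA(\cdot,P)$ is determined by the final set $\Sigma$ of visited pairs (which gives $\mu_0$ and $\nu$), the final values of $\nxt$, and the $n$ matchings $\sigma_h$. There are at most $2^{n^2}(n+1)^n$ choices for the first two.

Now form an auxiliary market on the agents matched in $\mu_0$. Each agent ranks its partners in $\Sigma$ first, in their true order, and then all other agents of the opposite side in a fixed order. By Lemma~\ref{lem:order}, this market depends only on $\Sigma$. Each $\sigma_h$ is a perfect matching of this market contained in $\Sigma$, by (F2) and Lemma~\ref{lem:structure}. A pair blocking it would lie in $\Sigma$, and so would block it in the reduced market. Given $\Sigma$, there are therefore at most $c^n$ choices for each $\sigma_h$. In total, there are at most $(2c)^{n^2}(n+1)^n$ functions.
\end{proof}

The function $\DA(\cdot,P)$ determines the menu, so Description~\ref{desc:main} may replace its final record by the name of this function. This gives:

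\begin{corollary}\label{cor:end}
The description in Theorem~\ref{thm:upper} can be chosen to use only $2^{O(n^2)}$ states from the end of Step~(1) onward.
\end{corollary}

\section{A Tight Impossibility Result for DA}\label{sec:lower}

We now state our main theorem.

\begin{theorem}\label{thm:main}
For every sufficiently large $n$, there are priorities under which every applicant-proposing menu-in-outcome description of DA has memory at least
\[
n^2\log n-6\,n^2\log\log n-O(n^2).
\]
\end{theorem}

Together with Theorem~\ref{thm:upper}, this identifies the leading term of the optimal memory and the order of the next term.

\begin{corollary}
$\Mem(n)=n^2\log n-\Theta(n^2\log\log n)$.
\end{corollary}

The proof of Theorem~\ref{thm:main} is in Appendix~\ref{app:proof}. It has three ingredients.

\emph{Storing information.} The market is divided into blocks. Each applicant has a fixed sequence of partners inside her own block. Between these partners, her list contains almost all institutions of the other blocks, which we call her \emph{probes}. She is never matched to a probe, but passing one forces it to hold someone of higher priority. The position of each probe among her partners carries $\log n-O(\log\log n)$ bits.

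\emph{Testing information.} Suppose that the last entry of some applicant $q$ is still unread. By choosing this entry and the report of $i$, we can push another applicant $a$ down her list to a prescribed partner. The outcome then shows which of her probes $a$ has passed. The difficulty is that other applicants also move and pass probes of their own, which could hide the answer. We arrange the priorities so that they do not hide it.

\emph{Defeating every reading order.} The menu depends on every last entry, so all lists must be read during Step~(1). We stop the description when about $2n/\log n$ last entries remain unread. A random design ensures that \emph{any} set of applicants of this size can perform almost all of the tests. The state at this moment must therefore nearly determine the profile.

\section{Related work}\label{sec:related}

The model, the question, and the $\Omega(n^2)$ bound are due to GHT. Our proof borrows two devices from theirs: making the menu depend on the last entry of a list, and detecting that an applicant has passed an institution through the exchange of partners that this sets off. In their construction, the information lies in \emph{which} institutions are listed, and it is needed at the end of Step~(1). In ours, it lies in the \emph{order} of the lists, and it is needed at an earlier moment that depends on the description. Corollary~\ref{cor:end} shows that some such change is necessary.

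\citet{GT} introduce outcome-effect complexity and prove $\Omega(n^2)$ lower bounds for Top Trading Cycles and for institution-proposing DA. For DA they use the bound of GHT, and their upper bound comes from storing the profile. Theorem~\ref{thm:effect} shows that for DA this upper bound loses a logarithmic factor.

We rely on the theory of rotations \citep{IL,GI}. The swaps in Appendix~\ref{app:proof} are rotations, and probes create the precedences between rotations that \citet{GI} call type~2. Step~(1) of Description~\ref{desc:main} is the standard walk to the institution-optimal stable matching \citep{Gusfield,AKL,CT}. GHT also use this walk in their Supplement~T, and the formula for $\M$ is their Theorem~3.2. The paths of Lemma~\ref{lem:structure} are close in spirit to the rejection chains that are stored by GHT and by \citet{GT}. Lemma~\ref{lem:order} is elementary and may be folklore; see \citet{Eppstein} for a study of the graph of stable pairs. The constant $c$ of \citet{KOW} was reduced by \citet{PP}, and most recently to $2.999$ by \citet{KWY}. With this value, Theorem~\ref{thm:effect} gives at most $2.59\,n^2$ bits for large $n$.

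Quadratic lower bounds are also known for the query and communication complexity of stable matching \citep{NH,Segal,GNOR}. These concern settings in which the preferences of both sides must be learned. Here the priorities are free, and the DA outcome alone can be computed with $O(n\log n)$ memory. Finally, the random design in Lemma~\ref{lem:design} is a standard probabilistic construction of dispersers, in the style of \citet{Sipser}.

\section{Discussion}\label{sec:discussion}

In the worst case, an applicant-proposing description that exposes the strategyproofness of DA through a menu, and then completes the matching, must at some point hold nearly as many bits as the whole profile. Only an $O(1/\log n)$ fraction of these bits is still needed once the menu is known. The rest is the price of reading each list only once.

We have not determined the coefficient of $n^2\log\log n$, which our bounds place between $1$ and $6$. Our lower bound is also asymptotic, and it concerns deterministic descriptions and specially designed priorities. It would be interesting to know how much memory is needed for random markets, or for priorities of the kind used in school choice.

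\appendix
\part*{Appendix}

\section{Proof of the Impossibility Theorem}\label{app:proof}

We construct priorities and a large family $\Prof$ of profiles with two properties. First, computing the menu requires reading every list to its end (Lemma~\ref{lem:read}). Second, an unread last entry can be used to test the order of another applicant's list (Lemma~\ref{lem:test}). A counting argument then proves Theorem~\ref{thm:main}.

\subsection{Parameters and a Random Design}

Let $n$ be large, and set
\[
k=\lceil\log n\rceil,\qquad K=k^4,\qquad w=\Bigl\lfloor\frac{n-1}{10k^6}\Bigr\rfloor,\qquad E=2k^2w,\qquad N=5E,
\]
and $T=4E+4w+1$. Note that $T<N$. There are $K$ \emph{blocks}, each with $N$ applicants and $N$ institutions. The blocks contain $n_0=KN$ agents from each side, where $n-10k^6\le n_0<n$. Applicant $i$ is in no block. All other applicants outside the blocks report empty lists, and the institutions outside the blocks appear on no list. From now on we ignore these extra agents, and ``applicant'' means a block applicant unless we name $i$.

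For $\omega\in\{0,1,2,3\}$, define the \emph{window}
\[
W_\omega=\{4E+\omega w+1,\ \ldots,\ 4E+(\omega+1)w\},
\]
and let $W=\{4E+1,\ldots,T-1\}$ be the union of the four windows.

\begin{lemma}\label{lem:design}
One can choose, for each block $C$, a set $O(C)$ of other blocks, and for each applicant $q$ and institution $m$, a number $\phi(q,m)\in W$, so that the following hold.
\begin{itemize}\itemsep0em
\item[(D1)] $\sum_C|O(C)|\le 2K^2/k$.
\item[(D2)] For every set $L$ of $K/k$ blocks, there is a set $G$ of all but at most $3K/k$ blocks such that any two distinct blocks of $G$ both lie in $O(C)$ for some $C\in L$.
\item[(D3)] For every set $V$ of $N/k$ applicants from one block, and every block $A$, at most $4wN/k$ of the pairs $(m,t)$ with $m\in A$ and $t\in W$ have no $q\in V$ with $\phi(q,m)=t$.
\end{itemize}
\end{lemma}

\begin{proof}
Put each block other than $C$ into $O(C)$ with probability $1/k$, and draw each $\phi(q,m)$ uniformly, all independently. By Markov's inequality, (D1) holds with probability at least $1/2$.

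For (D2), let $s=K/k=k^3$. Fix $L$ and $s$ disjoint pairs of blocks outside $L$. The probability that none of these pairs lies in any $O(C)$ with $C\in L$ is $(1-k^{-2})^{s^2}\le e^{-k^4}$. There are at most $K^{3s}=e^{12k^3\ln k}$ choices of $L$ and the pairs. So with probability $1-o(1)$, for every $L$, a maximal family of disjoint uncovered pairs outside $L$ has fewer than $s$ members. Let $G$ consist of the blocks that are neither in $L$ nor in one of these pairs.

For (D3), fix $V$, $A$, and a set $X$ of $4wN/k$ pairs $(m,t)$. Let $x_m$ be the number of pairs in $X$ that involve $m$. The probability that $V$ misses all of $X$ is
\[
\prod_m\Bigl(1-\frac{x_m}{4w}\Bigr)^{|V|}\le e^{-|V||X|/(4w)}=e^{-N^2/k^2}=e^{-10wN}.
\]
There are at most $K^2\,2^{N}\,2^{4wN}$ choices of $V$, $A$, and $X$, so (D3) also holds with probability $1-o(1)$.
\end{proof}

Fix such a choice. We say that $C$ \emph{omits} the blocks in $O(C)$.

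\subsection{The Market}

\paragraph{Walks.} Index the applicants of each block by $\mathbb Z_N$, and likewise its institutions. Since $N$ is even, each index has a parity. Let $\eps_d=1$ if $d$ is even and $\eps_d=-1$ if $d$ is odd. For $0\le t\le T$, let $p_t(d)$ be the institution of $d$'s block with index $d+\eps_d t$. These $T+1$ institutions are distinct because $T<N$.

For $1\le t\le T$, the applicants $d$ and $d'=d+\eps_d(2t-1)$ satisfy $p_t(d)=p_{t-1}(d')$ and $p_t(d')=p_{t-1}(d)$. We call this exchange a \emph{swap} of \emph{round} $t$. A swap involves two applicants of opposite parity and two institutions of opposite parity. Each $p_t$ is a perfect matching, and each agent takes part in exactly one swap in each round.

\paragraph{Probes.} Applicant $d$ \emph{probes} institution $h$ if they are in different blocks and $d$'s block does not omit $h$'s block. Define
\begin{align*}
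\omega(d,h)&=2(d\bmod 2)+(h\bmod 2)\in\{0,1,2,3\},\\
\kappa(d)&=(-\eps_d\, d)\bmod E\in\{0,\ldots,E-1\},\\
r(d,h)&=\omega(d,h)E+\kappa(d)+1\in\{1,\ldots,4E\}.
\end{align*}
The function $\kappa$ is well defined because $E$ divides $N$. Since $E$ is even, $\kappa$ takes each value exactly five times in each block.

\paragraph{Priorities.} Institution $h$ ranks the applicants by decreasing \emph{score}, with ties broken in a fixed way. The score of $d$ at $h$ is
\[
\begin{cases}
t&\text{if }h=p_t(d),\\
r(d,h)-\frac12&\text{if $d$ probes $h$},\\
\phi(d,h)-\frac12&\text{if $d$'s block omits $h$'s block},\\
T-\frac12&\text{if }d=i,\\
-1&\text{otherwise.}
\end{cases}
\]

\paragraph{Preferences.} Partition the institutions of each block into $N/w$ \emph{groups} of size $w$, each consisting of institutions of one parity. This is possible because $w$ divides $N/2$. For a group $g$, write $\omega(d,g)$ for the common value of $\omega(d,h)$ over $h\in g$.

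A profile in $\Prof$ is specified by choosing, for every applicant $d$ and every group $g$ that she probes, a bijection $\tau_d\colon g\to W_{\omega(d,g)}$. The list of $d$ is
\[
p_0(d)\succ p_1(d)\succ\cdots\succ p_T(d),
\]
with each probed institution $h$ inserted between $p_{t-1}(d)$ and $p_t(d)$, where $t=\tau_d(h)$. Institutions inserted in the same gap appear in a fixed order. Thus $h\succ_d p_t(d)$ if and only if $\tau_d(h)\le t$. The set of institutions that $d$ lists is the same throughout $\Prof$, and her last entry is always $p_T(d)$.

By (D1), the number of pairs $(d,h)$ such that $d$ probes $h$ is at least $N^2(K^2-K-2K^2/k)\ge(1-3/k)n_0^2$. Each bijection accounts for $w$ of these pairs, and $w!\ge(w/e)^w$. Since $\log w\le k$, we obtain
\begin{equation}\label{eq:size}
\log|\Prof|\ \ge\ (1-3/k)\,n_0^2\log(w/e)\ \ge\ n^2\log n-6n^2\log\log n-O(n^2).
\end{equation}

\subsection{Stable Matchings}

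A set $Z$ of swaps is \emph{closed} if, for each applicant $d$, her swaps in $Z$ are those of rounds $1,\ldots,\theta(d)$ for some $\theta(d)\ge0$. If $h=p_t(d)$, then $d$ and $h$ share their swaps of rounds $t$ and $t+1$, whenever these rounds exist. This has two consequences for a closed set $Z$. First, the swaps of each institution $h$ in $Z$ are those of rounds $1,\ldots,\eta(h)$ for some $\eta(h)\ge0$. Second, if $h=p_t(d)$, then $\theta(d)=t$ if and only if $\eta(h)=t$. Therefore
\[
\mu_Z(d)=p_{\theta(d)}(d)
\]
is a perfect matching of the blocks, in which the partner of each $h$ has score $\eta(h)$.

We say that $Z$ \emph{respects} $P\in\Prof$ if $\eta(h)\ge r(d,h)$ whenever $d$ probes $h$ and $\tau_d(h)\le\theta(d)$.

For an applicant $q$, let $z_q=p_{T-1}(q)$. Let $P^{q,\emptyset}$ be the profile $P$ with the last entry of $q$ deleted. If $m$ lies in a block omitted by $q$'s block, so that $q$ does not list $m$, let $P^{q,m}$ be $P$ with the last entry of $q$ replaced by $m$. If $\theta(q)=T-1$, let $\mu_Z^q$ be $\mu_Z$ with $i$ matched to $z_q$ and $q$ unmatched.

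\begin{lemma}\label{lem:stable}
Let $Z$ be closed and respect $P\in\Prof$.
\begin{itemize}\itemsep0em
\item[(a)] Under $P$, no pair $(d,h)$ with $d\ne i$ blocks $\mu_Z$.
\item[(b)] If $\theta(q)=T-1$, then $\mu_Z^q$ is stable under $(\{z_q\},P^{q,\emptyset})$. If in addition $\mu_Z(m)\succ_m q$, then it is also stable under $(\{z_q\},P^{q,m})$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $h\succ_d\mu_Z(d)$. If $h=p_t(d)$, then $t<\theta(d)$, so $\eta(h)\ge t+1$. Otherwise $d$ probes $h$ and $\tau_d(h)\le\theta(d)$, so $\eta(h)\ge r(d,h)$. In both cases $\eta(h)$ exceeds the score of $d$ at $h$, which proves (a).

For (b), note that $z_q$ prefers $i$ to $q$, so no institution is worse off than in $\mu_Z$. Applicant $i$ has her first choice. By (a), a blocking pair would have to consist of $q$ and one of $z_q$ and $m$. Each of these prefers its partner to $q$.
\end{proof}

\subsection{The Two Properties}

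\begin{lemma}\label{lem:read}
On every $P\in\Prof$, an applicant-proposing menu-in-outcome description reads the last entry of every applicant during Step~(1).
\end{lemma}

\begin{proof}
Fix $q$. The set $Z$ of all swaps is closed and respects $P$. Under $\mu_Z$, the partner of $z_q$ has score $T$, which exceeds the score of $i$. So $\mu_Z$, with $i$ unmatched, is stable under $(\{z_q\},P)$. By (F2), $z_q$ is not on $i$'s menu at $P$.

The set $Z'$ of all swaps of rounds up to $T-1$ is also closed and respects $P$. By Lemma~\ref{lem:stable}(b) and (F2), $z_q$ is on $i$'s menu at $P^{q,\emptyset}$. If Step~(1) ended on $P$ without reading $q$'s last entry, it would announce the same menu on $P^{q,\emptyset}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:test}
Let $A,B,C$ be distinct blocks with $A,B\in O(C)$. Let $a\in A$ be an applicant with $\kappa(a)\ge2w$, let $g\subseteq B$ be a group that she probes, and let $t\in W_{\omega(a,g)}$. Put $m=p_t(a)$, and suppose that $q\in C$ satisfies $\phi(q,m)=t$. Then for every $P\in\Prof$, the matching $\mu=\DA(\{z_q\},P^{q,m})$ satisfies
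\[
\{h\in g:\ \mu(h)\succ_h a\}=\{h\in g:\ \tau_a(h)\le t\}.
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega(a,g)$ and $s=4E+\omega w$, so that $s<t\le s+w$. Let $r=\omega E+\kappa(a)+1$, which equals $r(a,h)$ for all $h\in g$. For $0\le j<t-s$, let $a_j=a+2\eps_a j$. These are distinct applicants of $A$, all with the parity of $a$. Let $Z$ consist of the following swaps:
\begin{itemize}\itemsep0em
\item in $C$, all swaps of rounds up to $T-1$;
\item in $A$, all swaps of rounds up to $s$, and the swaps of each $a_j$ in rounds $s+1,\ldots,t-j$;
\item in $B$, all swaps of rounds up to $r-1$, and the round-$r$ swap of each institution $h$ that has the parity of $g$ and satisfies $\tau_a(h)\le t$;
\item in every other block, all swaps of rounds up to $4E$.
\end{itemize}

\emph{The set $Z$ is closed.} This needs checking only for the applicants of $A$ whose parity is opposite to that of $a$. The round-$t'$ swap of $a_j$ is shared with $b_u=a+\eps_a(2u-1)$, where $u=j+t'$. The applicants $b_u$ for $s<u\le t$ are distinct, and the swaps of $b_u$ in $Z$ after round $s$ are exactly those of rounds $s+1,\ldots,u$. So $Z$ is closed. Note that $\theta(a)=t$, and that $\theta(d)\le t$ for all $d\in A$.

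\emph{The set $Z$ respects $P$.} Suppose that $d$ probes $h$ and $\tau_d(h)\le\theta(d)$. If $h\notin B$, then $\eta(h)\ge4E\ge r(d,h)$. So let $h\in B$. We have $\theta(d)\ge\tau_d(h)>4E$, so $d$ is in $A$ or $C$. Since $C$ omits $B$, in fact $d\in A$. Then $\tau_d(h)\le t$, and so $\omega(d,h)\le\omega$. If $\omega(d,h)<\omega$, then $r(d,h)\le\omega E\le r-1\le\eta(h)$.

If $\omega(d,h)=\omega$, then $d$ has the parity of $a$, institution $h$ has the parity of $g$, and $\theta(d)>s$. Hence $d=a_j$ for some $j<w$. If $j\ge1$, then $\kappa(a)\ge2w$ gives $\kappa(d)=\kappa(a)-2j$, so $r(d,h)\le r-1\le\eta(h)$. If $j=0$, then $\tau_a(h)\le t$, so $\eta(h)=r=r(d,h)$.

\emph{DA matches $a$ to $m$.} At $m$, applicant $a=\mu_Z(m)$ has score $t$, and $q$ has score $t-\frac12$. By Lemma~\ref{lem:stable}(b), $\mu_Z^q$ is stable under $(\{z_q\},P^{q,m})$. By (F2), $q$ is unmatched in $\mu$, and so $\mu(m)\succ_m q$. By (F1), $a\succeq_m\mu(m)$. Apart from $q$, the applicants who list $m$ are those whose walks pass through $m$, who have distinct integer scores, and those who probe $m$, who have scores below $4E$. Therefore $\mu(m)=a$.

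\emph{Conclusion.} Let $h\in g$. If $\tau_a(h)\le t$, then $h\succ_a m$, and the stability of $\mu$ gives $\mu(h)\succ_h a$. If $\tau_a(h)>t$, then the round-$r$ swap of $h$ is not in $Z$, because the other institution in that swap has the opposite parity. So $\mu_Z^q(h)$ has score $r-1$ at $h$, while $a$ has score $r-\frac12$. By (F1), $a\succ_h\mu_Z^q(h)\succeq_h\mu(h)$.
\end{proof}

\subsection{Counting States}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an applicant-proposing menu-in-outcome description for the priorities above. Run it on $P\in\Prof$, and let $U$ be the set of applicants whose last entry has not yet been read. Each query removes at most one applicant from $U$, and by Lemma~\ref{lem:read}, $U$ is empty when Step~(1) ends. So there is a first moment at which $|U|=2n_0/k$, and $i$ has not been queried by then. The \emph{snapshot} of $P$ consists of the following data at this moment:
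\begin{itemize}\itemsep0em
\item the state of the description;
\item the number of entries read from each list, which determines $U$;
\item the full lists of the applicants in $U$.
\end{itemize}
Each applicant has at most $n!\le2^{kn}$ possible lists in $\Prof$. So each state appears in at most $(n+1)^n\,2^{2n^2}$ snapshots. We will show that at most $2^{11n^2}$ profiles share any one snapshot. Together with~\eqref{eq:size}, this proves the theorem.

Fix a snapshot, and let $P,P'\in\Prof$ both have it. For any $q\in U$ and any $m$ in a block omitted by $q$'s block, we claim that
\begin{equation}\label{eq:same}
\DA(\{z_q\},P^{q,m})=\DA(\{z_q\},P'^{\,q,m}).
\end{equation}
Up to the snapshot, the runs on these two inputs coincide with the runs on $P$ and on $P'$, respectively, since neither $i$'s list nor $q$'s last entry has been read. They are then in the same state. From then on they receive the same answers: the lists of the applicants outside $U$ are exhausted, while $i$ and the applicants in $U$ have the same unread entries in both inputs. So the two runs output the same matching, proving~\eqref{eq:same}.

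At least $K/k$ blocks each contain at least $N/k$ members of $U$, since otherwise $|U|<(K/k)N+K(N/k)=2n_0/k$. Let $L$ be a set of $K/k$ such blocks. For each $C\in L$, choose a set $V_C$ of $N/k$ members of $U$ in $C$. Let $G$ be given by (D2), and for distinct $A,B\in G$ choose $C(A,B)\in L$ that omits both.

Consider the triples $(a,g,t)$ in which $a$ probes the group $g$ and $t\in W_{\omega(a,g)}$. Let $A$ and $B$ be the blocks of $a$ and $g$. Each ordered pair $(A,B)$ accounts for at most $N^2$ triples. Call a triple \emph{tested} if:
\begin{itemize}\itemsep0em
\item[(i)] $A,B\in G$;
\item[(ii)] $\kappa(a)\ge2w$; and
\item[(iii)] $\phi(q,p_t(a))=t$ for some $q\in V_{C(A,B)}$.
\end{itemize}
By Lemma~\ref{lem:test} and~\eqref{eq:same}, if $(a,g,t)$ is tested, then the set $\{h\in g:\tau_a(h)\le t\}$ is the same for all profiles with our snapshot.

Few triples are untested. Condition (i) fails for at most $2\cdot(3K/k)\cdot K\cdot N^2=6n_0^2/k$ triples. Condition (ii) fails for $10w=N/k^2$ applicants in each block, and hence for at most $n_0^2/k^2$ triples. For fixed $A,B\in G$, the map $(a,t)\mapsto(p_t(a),t)$ is injective, so by (D3), condition (iii) fails for at most $4wN/k$ pairs $(a,t)$. Each such pair lies in at most $N/w$ triples with $g\subseteq B$. Summing over $A$ and $B$ gives at most $4n_0^2/k$ further triples. In all, at most $11n^2/k$ triples are untested.

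Finally, we specify a profile with our snapshot by going through each pair $(a,g)$ and naming, for each $t\in W_{\omega(a,g)}$ in increasing order, the institution $h\in g$ with $\tau_a(h)=t$. If $(a,g,t)$ is tested, this institution is determined by the earlier ones. Otherwise there are at most $w\le2^k$ choices. So at most $(2^k)^{11n^2/k}=2^{11n^2}$ profiles have our snapshot, as required.
\end{proof}

\section{Additional Remarks}

\begin{remark}[Unbalanced markets]
Suppose that there are $n$ applicants and $n'$ institutions, and let $\ell=\min\{n,n'\}$. Theorem~\ref{thm:main} holds with $\ell$ in place of $n$, because its proof ignores all agents outside the blocks other than $i$.

Theorem~\ref{thm:upper} also holds with $\ell$ in place of $n$, up to an additive term of $O(\ell\log(n+n'))$. Indeed, there are at most $\ell$ active applicants, and every visited or skipped institution is one of the at most $\ell$ institutions matched in $\mu_0$. The additive term covers the names of these agents, the candidates, and Step~(1a), run with the applicants entering one at a time. It also covers $i$'s report: by Lemma~\ref{lem:structure}, only $h_0$ and $S$ matter, and $S$ consists of matched institutions. Hence the optimal memory is $(1-o(1))\,\ell^2\log\ell$ whenever $\log(n+n')=O(\ell)$.
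\end{remark}

\end{document}
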